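\documentclass{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Geometries need not have universal $2$-coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ronan and Tits introduced chamber systems around 1980, and showed that every connected chamber system has a universal $2$-cover. In 1994 Pasini recorded the conjecture that the universal $2$-cover of the chamber system of a geometry always comes from a geometry. Kramer and Lytchak later noted that it seemed to be open even whether a geometry has a $2$-covering that is universal among geometries. We show that both statements are false. For $2\le m\le n-1$, the universal $m$-cover of every geometry of rank $n$ is a geometry if and only if $m=n-1$, and every geometry of rank $n$ has an $m$-covering that is universal among geometries if and only if $m\ge n-2$. The counterexamples are finite, thick and flag-transitive, with a string diagram. We also construct infinite thick counterexamples of Coxeter type: one of type $F_4$ to the first statement, and one in each rank $n\geq 5$ to the second.
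\end{abstract}

\maketitle

\section{Introduction}

A geometry is a system of objects of several types (points, lines, planes and so on) with an incidence relation. Projective spaces, buildings, abstract polytopes and the geometries of the sporadic simple groups are examples. The diagram of a geometry describes its parts of rank $2$, and a $2$-covering is a map that is an isomorphism on each of these parts. For this reason the geometries with a given diagram are usually classified up to $2$-coverings. The model result is the theorem of Tits \cite{Tits} that a geometry of Coxeter type is $2$-covered by a building whenever its residues of types $C_3$ and $H_3$ are.

The theory of $2$-coverings was developed by Ronan \cite{Ronan} and Tits \cite{Tits} in the larger category of chamber systems. Each geometry $\Gamma$ is determined by its chamber system $\cC(\Gamma)$, and each connected chamber system has a universal $m$-cover, for every $m$. However, only some chamber systems, called \emph{geometric}, come from geometries. This leaves two questions.
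\begin{enumerate}
\item Is the universal $2$-cover of $\cC(\Gamma)$ always geometric?
\item Does $\Gamma$ at least have a $2$-covering that is universal among its $2$-coverings by geometries?
\end{enumerate}
Pasini \cite[Section 1]{PasiniRIMS} states the positive answer to (1) as a conjecture that has been proved only in particular cases. Question (2) is pointed out as an open problem by Kramer and Lytchak \cite[Remark 1.14]{KL}. Both answers are positive when the theorem of Tits applies. They are also positive for $(n-1)$-covers in rank $n$, which are topological covers, and hence for $2$-covers in rank $3$ (see \cite[Chapter 12]{PasiniBook} and \cite{KL}). As far as we know, no counterexample to either question has been given.

We answer both questions in the negative and find exactly where they fail. For each $n\ge4$ we construct a finite, thick, flag-transitive geometry of rank $n$ with a string diagram whose universal $m$-cover is not geometric for $2\le m\le n-2$, and which has no universal $m$-covering among geometries for $2\le m\le n-3$. In the other direction, we prove that a universal $(n-2)$-covering among geometries always exists (Theorem \ref{thm:main}). We then show that the failure persists, in the same ranks, for the geometries of Coxeter type studied in \cite{Tits,KL}. There is a thick geometry of type $F_4$ that is a counterexample to (1) (Theorem \ref{thm:F4}), and there are thick geometries of Coxeter type of all ranks $n\ge5$ that are counterexamples to (2) (Theorem \ref{thm:cox}).

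The examples rest on small covers in which we prescribe the residues that have a connected preimage. Hubard and Toledo \cite{HT} use this technique to obtain double covers of flag graphs of polytopes that are not themselves flag graphs. A non-geometric cover is not enough for our purposes, because the defect may disappear in a further cover. We therefore arrange that the defect is forced by the residues of rank $2$. For the finite examples we do so with pattern groups, whose coset geometries are studied by Dias and Piedade \cite{DP}. For Coxeter type we use a free construction of the kind mentioned by Tits and carried out by Struyve \cite{Struyve}. In particular, the use of one fixed countable projective space for all the maximal projective residues appears in \cite{Struyve} for types $C_n$ and $H_4$.

Section \ref{sec:basic} fixes the terminology. Section \ref{sec:criteria} gives criteria for a cover to be geometric and proves the positive result. The finite examples are built in Section \ref{sec:finite}, and those of Coxeter type in Section \ref{sec:coxeter}. We close with some remarks in Section \ref{sec:remarks}.

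\section{Basic notions}\label{sec:basic}

Throughout, $I=\{1,\dots,n\}$, and $\bar\imath$ stands for $I\setminus\{i\}$.

\subsection{Geometries}
Consider a graph $\Gamma$ in which each vertex has a \emph{type} in $I$, and adjacent (or \emph{incident}) vertices have different types. A \emph{flag} is a clique, and a \emph{chamber} is a flag with a vertex of each type. The \emph{cotype} of a flag $F$ is the set $J$ of types missing from it. The \emph{link} of $F$ is the subgraph induced on the common neighbours of the vertices of $F$; we say that it has type $J$ and rank $|J|$.

We call $\Gamma$ a \emph{geometry} of rank $n$ if every flag lies in a chamber and every link of rank at least $2$ is connected. Thus our geometries are residually connected. A geometry is \emph{thick} if its links of rank $1$ have at least three vertices. Covers preserve the sizes of these links, so our results are unaffected if thickness is made part of the definition, as it is in \cite{KL}. A geometry is \emph{flag-transitive} if its type-preserving automorphisms act transitively on the chambers.

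A generalized $k$-gon is a bipartite graph of diameter $k$ and girth $2k$. A geometry has \emph{Coxeter type} $(m_{ij})$ if all its links of type $\{i,j\}$ are generalized $m_{ij}$-gons. It has a \emph{string diagram} if its links of type $\{i,j\}$ are generalized digons exactly when $|i-j|>1$.

\subsection{Chamber systems}
A \emph{chamber system} over $I$ is a nonempty set $\cC$ of \emph{chambers} with an equivalence relation $\sim_i$, called \emph{$i$-adjacency}, for each $i\in I$. For $J\subseteq I$, a \emph{$J$-gallery} is a finite sequence of steps $c\sim_i c'$ with $i\in J$. We write $c\sim_J c'$ if a $J$-gallery joins $c$ to $c'$. The classes of $\sim_J$ are the \emph{$J$-residues}, and $\cC$ is \emph{connected} if it is a single $I$-residue. A \emph{morphism} is a map that preserves each $\sim_i$.

A chamber system is \emph{geometric} if it satisfies the following conditions.
\begin{enumerate}
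\item[(G1)] For every $J\subseteq I$, if $c\sim_{\bar\imath}c'$ for all $i\notin J$, then $c\sim_J c'$.
\item[(G2)] For every $K\subseteq I$, if $\bar\imath$-residues $R_i$ $(i\in K)$ meet pairwise, then they have a common chamber.
\end{enumerate}
The case $J=I$ of (G1) says that the system is connected.

The chambers of a geometry $\Gamma$ form a chamber system $\cC(\Gamma)$, in which two chambers are $i$-adjacent if they agree outside type $i$. Its $J$-residues are the sets of all chambers containing a given flag of cotype $J$, and so it is geometric. Conversely, a geometric chamber system is the chamber system of the geometry whose vertices of type $i$ are the $\bar\imath$-residues, with incidence given by nonempty intersection. Morphisms of geometric chamber systems correspond to type-preserving homomorphisms of the geometries. These facts are standard; see \cite[Section 2.2]{Tits} or \cite[Chapter 3]{BC}.

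\subsection{Covers}
Let $m\ge1$. An \emph{$m$-cover} is a morphism $\varphi\colon\cD\to\cC$ of connected chamber systems that maps each $J$-residue with $|J|\le m$ bijectively onto a $J$-residue. A gallery of $\cC$ then has a unique lift starting at any given chamber over its first chamber. Morphisms between covers of $\cC$ are always required to commute with the projections to $\cC$. By the lifting of galleries, a morphism between two $m$-covers is itself an $m$-cover, and is determined by the image of one chamber.

The \emph{fibre product} of a family of $m$-covers $\cD_\lambda$ of $\cC$ consists of the tuples $(d_\lambda)$ whose entries lie over one chamber of $\cC$, with adjacency defined entry by entry. Each of its connected components is an $m$-cover of $\cC$.

A member $\cE$ of a class of $m$-covers of $\cC$ is \emph{universal} in that class if, for every member $\cD$ and all $e\in\cE$ and $d\in\cD$ over the same chamber, some morphism $\cE\to\cD$ takes $e$ to $d$. The class of all $m$-covers has such a member \cite{Ronan,Tits}, the \emph{universal $m$-cover} of $\cC$. An \emph{$m$-covering} of a geometry $\Gamma$ is a geometric $m$-cover of $\cC(\Gamma)$, and a \emph{universal $m$-covering} of $\Gamma$ is one that is universal in the class of $m$-coverings. This is the notion used in \cite{KL}.

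\section{When a cover is geometric}\label{sec:criteria}

Over a geometric base, conditions (G1) and (G2) can be tested one fibre at a time.

\begin{lemma}\label{lem:fibre}
Let $\cC$ be geometric, and let $\varphi\colon\cD\to\cC$ be a morphism that maps each class of $\sim_i$ onto a class of $\sim_i$, for all $i$. Suppose that, for every fibre $\Phi$ of $\varphi$,
\begin{enumerate}
\item condition {\rm (G1)} holds for all pairs of chambers in $\Phi$, and
\item any $\bar\imath$-residues $R_i$ $(i\in K)$ of $\cD$ that meet pairwise inside $\Phi$ have a common chamber.
\end{enumerate}
Then $\cD$ is geometric.
\end{lemma}

\begin{proof}
Galleries can be lifted along $\varphi$. Hence, if $\varphi(d)\sim_J c$, then the $J$-residue of $d$ meets $\varphi^{-1}(c)$.

Let $d\sim_{\bar\imath}d'$ for all $i\notin J$. Then $\varphi(d)\sim_J\varphi(d')$, so there is a chamber $d''\sim_J d'$ in the fibre of $d$. We have $d\sim_{\bar\imath}d''$ for all $i\notin J$, and (1) gives $d\sim_J d''$. This proves (G1).

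Let the residues $R_i$ $(i\in K)$ meet pairwise. Their images have a common chamber $c$. If $d\in R_i\cap R_j$, then $\varphi(d)\sim_{I\setminus\{i,j\}}c$ by (G1) for $\cC$, and so $R_i\cap R_j$ meets $\varphi^{-1}(c)$. Now (2) gives (G2).
\end{proof}

If a group $Z$ acts on $\cD$ by automorphisms, then its orbits form a chamber system $\cD/Z$, in which two orbits are $i$-adjacent if they have $i$-adjacent representatives.

\begin{corollary}\label{cor:prime}
Let a group $Z$ of prime order act freely on $\cD$, with $\cD/Z$ geometric. Suppose that there is a set $S\subseteq I$ such that a $J$-residue of $\cD$ is $Z$-invariant if and only if $S\subseteq J$. Then $\cD$ is geometric.
\end{corollary}

\begin{proof}
A $J$-residue that meets a $Z$-orbit contains all of it if $S\subseteq J$, and exactly one of its chambers otherwise. This gives condition (2) of Lemma \ref{lem:fibre}. If two distinct chambers of an orbit are $\bar\imath$-equivalent for all $i\notin J$, then $S\subseteq J$, which gives condition (1).
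\end{proof}

\begin{lemma}\label{lem:triangle}
Let $n\ge3$, and let $\varphi\colon\cD\to\cC$ be an $(n-2)$-cover of a geometric chamber system. Then $\cD$ is geometric if and only if it has the following property.
\begin{enumerate}
\item[(T)] If $i,j,k$ are distinct and the chambers $d_1,d_2,d_3$ of one fibre satisfy $d_2\sim_{\bar\imath}d_3\sim_{\bar\jmath}d_1\sim_{\bar k}d_2$, then $d_1=d_2=d_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cD$ is geometric, and let $d_1,d_2,d_3$ lie over $c$ and be related as in (T). The three residues involved meet pairwise, so they share a chamber $d$. Since $\varphi(d)\sim_{I\setminus\{i,j,k\}}c$, we may take $d$ over $c$. By (G1), each of $d_1,d_2,d_3$ lies with $d$ in a residue of rank $n-2$, and hence equals $d$.

Now assume (T). Taking $d_1=d_2$, we see that distinct chambers of a fibre are $\bar\imath$-equivalent for at most one $i$. This gives condition (1) of Lemma \ref{lem:fibre} for $|J|\le n-2$, and that condition is trivial for larger $J$. For condition (2), fix distinct $i,j\in K$ and a chamber $d\in R_i\cap R_j\cap\Phi$. By (T), $d$ lies in every other $R_k$.
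\end{proof}

\begin{proposition}\label{prop:positive}
Let $\Gamma$ be a geometry of rank $n\ge3$. Then every $(n-1)$-cover of $\cC(\Gamma)$ is geometric, and $\Gamma$ has a universal $(n-2)$-covering.
\end{proposition}

\begin{proof}
The first assertion is classical, and follows because an $(n-1)$-cover clearly satisfies (T).

Fix a chamber $c_0$. Let $(\cD_\lambda,d_\lambda)$ represent all isomorphism classes of $(n-2)$-coverings with a marked chamber over $c_0$, and let $\cE$ be the component of $e_0=(d_\lambda)$ in their fibre product. Property (T) holds in each entry, so it holds in $\cE$. Thus $\cE$ is an $(n-2)$-covering.

Let $\cD$ be an $(n-2)$-covering, and let $e\in\cE$ and $d\in\cD$ lie over the same chamber. Project a gallery from $e$ to $e_0$ into $\cC(\Gamma)$ and lift it to $\cD$, starting at $d$. If the lift ends at $d_0$, then the projection of $\cE$ to the factor $(\cD,d_0)$ takes $e$ to $d$.
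\end{proof}

\section{Finite flag-transitive counterexamples}\label{sec:finite}

In this section $n\ge4$ and $q$ is an odd prime. We put $S=\{2,\dots,n-1\}$. Commutators are $[x,y]=x^{-1}y^{-1}xy$ and $[x_1,\dots,x_r]=[[x_1,\dots,x_{r-1}],x_r]$.

\subsection{A pattern group}
Consider the directed graph with vertices $a_i,b_i,v_i$ $(1\le i\le n-1)$ and the following coloured arrows:
\[
\begin{array}{ll}
\text{colour }1: & a_1\to b_1;\\
\text{colour }i\in S: & a_{i-1}\to a_i,\quad b_{i-1}\to b_i,\quad b_{i-1}\to a_i,\quad v_{i-1}\to v_i;\\
\text{colour }n: & a_{n-1}\to b_{n-1}.
\end{array}
\]
Along a directed path the colour increases by $1$ at each step. A \emph{$J$-root} is a pair $(x,y)$ of distinct vertices such that some directed path from $x$ to $y$ has all its colours in $J$. A \emph{root} is an $I$-root. Put $\alpha_1=(a_1,b_{n-1})$ and $\alpha_2=(v_1,v_{n-1})$.

\begin{lemma}\label{lem:roots}
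For each root $\alpha\ne\alpha_1$ there is a set $\tau(\alpha)$ such that $\alpha$ is a $J$-root if and only if $\tau(\alpha)\subseteq J$. We have $\tau(\alpha_2)=S$. The root $\alpha_1$ is a $J$-root if and only if $J$ properly contains $S$.
\end{lemma}

\begin{proof}
A directed path from a vertex of index $i$ to one of index $j$ uses the colours $i+1,\dots,j$. The only other colours it can use are $1$, if it starts at $a_1$, and $n$, if it ends at $b_{n-1}$. So, for $\alpha\ne\alpha_1$, the paths joining the two vertices of $\alpha$ have at most two colour sets, and these are nested. No arrow with colour in $S$ goes from a vertex $a_i$ to a vertex $b_j$, so $\alpha_1$ is not an $S$-root. Finally, the paths $a_1\to b_1\to\dots\to b_{n-1}$ and $a_1\to\dots\to a_{n-1}\to b_{n-1}$ have colour sets $S\cup\{1\}$ and $S\cup\{n\}$.
\end{proof}

We use matrices over $\FF_q$ whose rows and columns are indexed by the vertices. Let $E_\alpha$ be the matrix unit at a root $\alpha$, and let $e_\alpha=1+E_\alpha$. Let $U_J$ be the group of all matrices $1+\sum\lambda_\alpha E_\alpha$, where $\alpha$ runs over the $J$-roots. Write $U=U_I$ and $U_i=U_{\{i\}}$. Since
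\begin{equation}\label{eq:comm}
[e_{(x,y)},e_{(y,w)}]=e_{(x,w)},
\end{equation}
the group $U_J$ is generated by the $U_i$ with $i\in J$. The groups $U_i$ and $U_j$ commute when $|i-j|>1$.

Both $\alpha_1$ and $\alpha_2$ join a source to a sink. Therefore $z=e_{\alpha_1}$ and $t=e_{\alpha_2}$ generate a central subgroup $A\cong\ZZ_q^2$. By Lemma \ref{lem:roots},
\begin{equation}\label{eq:cap}
U_J\cap A=
\begin{cases}
1&\text{if } S\not\subseteq J,\\
\langle t\rangle&\text{if } J=S,\\
A&\text{if } S\subsetneq J.
\end{cases}
\end{equation}

For a normal subgroup $H$ of $U$, let $\cC_H$ be the connected chamber system on $U/H$ whose $i$-adjacency classes are the left cosets of $U_iH/H$. Its $J$-residues are the left cosets of $U_JH/H$. For $H\le A$, the projection $\cC_H\to\cC_A$ is an $m$-cover exactly when $U_J\cap A\le H$ for all $J$ with $|J|\le m$. So it is always an $(n-3)$-cover, and it is an $(n-2)$-cover for $H=\langle t\rangle$.

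\begin{proposition}\label{prop:geometric}
The chamber systems $\cC_A$, $\cC_{\langle z\rangle}$ and $\cC_{\langle zt\rangle}$ are geometric. The geometry $\Gamma_n$ with chamber system $\cC_A$ is finite, thick and flag-transitive, and has a string diagram.
\end{proposition}

\begin{proof}
The \emph{height} of a root is the length of a longest directed path joining its vertices. List the roots other than $\alpha_1,\alpha_2$ as $\alpha_3,\dots,\alpha_r$, in order of non-increasing height. For each $k$, the matrices $E_{\alpha_1},\dots,E_{\alpha_k}$ span an ideal $\mathfrak a_k$ of the algebra spanned by all the $E_\alpha$. Hence $H_k=1+\mathfrak a_k$ is normal in $U$. We have $H_1=\langle z\rangle$, $H_2=A$ and $H_r=U$.

Let $k\ge2$. The group $H_k/H_{k-1}$ has order $q$, and acts freely on $\cC_{H_{k-1}}$ by left multiplication with quotient $\cC_{H_k}$. It preserves a $J$-residue if and only if $e_{\alpha_k}\in U_JH_{k-1}$. Looking at the $\alpha_k$-entry, we see that this happens if and only if $\alpha_k$ is a $J$-root, that is, $\tau(\alpha_k)\subseteq J$. The one-chamber system $\cC_U$ is geometric. By Corollary \ref{cor:prime} and downward induction, so are all the $\cC_{H_k}$ with $k\ge1$.

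Similarly, $A/\langle zt\rangle$ acts freely on $\cC_{\langle zt\rangle}$ with quotient $\cC_A$. By \eqref{eq:cap} it preserves a $J$-residue if and only if $S\subseteq J$. Thus $\cC_{\langle zt\rangle}$ is geometric.

The group $U/A$ acts regularly on $\cC_A$, and the $i$-adjacency classes have size $|U_i|\ge q$. The links of type $\{i,j\}$ with $|i-j|>1$ are generalized digons, since $U_i$ and $U_j$ commute. Those of type $\{i,i+1\}$ are not. Indeed, take the root $(a_1,b_2)$ if $i=1$, the root $(a_{n-2},b_{n-1})$ if $i=n-1$, and the root $(b_{i-1},a_{i+1})$ otherwise. It is an $\{i,i+1\}$-root whose entry vanishes on $U_{i+1}U_iA$.
\end{proof}

\subsection{A relation that holds in every $2$-cover}
The element $z$ lies in both $U_{\bar1}$ and $U_{\bar n}$. We show that this coincidence follows from relations that involve only two colours at a time.

Call a sequence $x_1,\dots,x_r$ in a group a \emph{string} if $x_i^q=1$ for all $i$, the terms $x_i$ and $x_j$ commute for $|i-j|>1$, and $[x_i,x_{i+1}]$ commutes with $x_i$ and $x_{i+1}$. The next lemma is a consequence of the presentation of the unitriangular group given by Biss and Dasgupta \cite{BD}. We include a direct proof.

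\begin{lemma}\label{lem:string}
If $x_1,\dots,x_r$ is a string and $1\le i<r$, then
\[
[x_1,\dots,x_r]=[x_1,\dots,x_{i-1},[x_i,x_{i+1}],x_{i+2},\dots,x_r].
\]
\end{lemma}

\begin{proof}
First let $x,y,w$ be a string. For $i,j\in\ZZ_q$ let $y_{i,j}$ be the conjugate of $y$ by $x^iw^j$. We have $y_{i,0}=y[y,x]^i$ and $y_{0,j}=y[y,w]^j$. Since $x$ and $w$ commute, it follows that $y_{i,j}y_{i,-j}=y_{i,0}^2$ and $y_{i,j}y_{-i,j}=y_{0,j}^2$. Hence
\[
y_{i,j}\,y_{i,-j}\,y_{-i,j}\,y_{-i,-j}=y_{i,0}^2y_{-i,0}^2=y^4=y_{0,j}^2y_{0,-j}^2=y_{i,j}\,y_{-i,j}\,y_{i,-j}\,y_{-i,-j}.
\]
So $y_{i,-j}$ and $y_{-i,j}$ commute. As $q$ is odd, every pair of the $y_{i,j}$ is conjugate to a pair of this form. Thus the $y_{i,j}$ generate an abelian group of exponent dividing $q$.

Write this group additively, and consider its commuting endomorphisms $\xi=x-1$ and $\eta=w-1$, where $x$ and $w$ act by conjugation. Then
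\[
[[x,y],w]=-y\xi\eta=[x,[y,w]].
\]
This element commutes with $[x,y]$, and also with $w$ because $y\eta^2=0$.

It follows that replacing the first two terms of a string by their commutator gives a string. So, for $i\geq2$, the sequence $[x_1,\dots,x_{i-1}],\,x_i,\,x_{i+1}$ is a string, and the last displayed identity proves the lemma. The case $i=1$ is trivial.
\end{proof}

\begin{proposition}\label{prop:obstruction}
No geometric $2$-cover of $\cC_A$ has a morphism to $\cC_{\langle t\rangle}$.
\end{proposition}

\begin{proof}
Let $\varphi\colon\cE\to\cC_A$ be a $2$-cover. Each $g\in U_i$ defines a permutation $\hat g$ of $\cE$, written on the right: $d\hat g$ is the chamber over $\varphi(d)g$ that is $i$-adjacent to $d$. Since $\varphi$ is injective on $\{i,j\}$-residues, every relation in $U$ among elements of $U_i\cup U_j$ also holds among the corresponding permutations.

If a directed path $P$ has arrows $\beta_1,\dots,\beta_r$, then $\hat e_{\beta_1},\dots,\hat e_{\beta_r}$ is therefore a string. Put $w(P)=[\hat e_{\beta_1},\dots,\hat e_{\beta_r}]$. Consider the following paths from $a_1$ to $b_{n-1}$:
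\begin{align*}
P_1&:\ a_1\to a_2\to\dots\to a_{n-1}\to b_{n-1},\\
P_k&:\ a_1\to b_1\to\dots\to b_{k-1}\to a_k\to\dots\to a_{n-1}\to b_{n-1}\qquad(k\in S),\\
P_n&:\ a_1\to b_1\to\dots\to b_{n-1}.
\end{align*}
We obtain $P_{k+1}$ from $P_k$ by replacing a subpath of length at most $2$ by another such subpath with the same ends. Both subpaths use only the colours $k$ and $k+1$. By \eqref{eq:comm} they give the same element of $U$, so $w$ takes the same value on them. Lemma \ref{lem:string} now yields $w(P_k)=w(P_{k+1})$. Hence $w(P_1)=w(P_n)$.

Take $d\in\cE$ and let $d'=d\,w(P_1)=d\,w(P_n)$. Then $d\sim_{\bar1}d'$ and $d\sim_{\bar n}d'$. If $\cE$ is geometric, this gives $d\sim_Sd'$. A morphism $\psi\colon\cE\to\cC_{\langle t\rangle}$ satisfies $\psi(d\hat g)=\psi(d)g$ for all $g\in U_i$, so $\psi(d')=\psi(d)z$ by \eqref{eq:comm}. We would then have $z\in U_S\langle t\rangle=U_S$, contrary to \eqref{eq:cap}.
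\end{proof}

We can now settle both questions for all $m$ and $n$.

\begin{theorem}\label{thm:main}
Let $2\le m\le n-1$.
\begin{enumerate}
\item The universal $m$-cover of $\cC(\Gamma)$ is geometric for every geometry $\Gamma$ of rank $n$ if and only if $m=n-1$.
\item Every geometry of rank $n$ has a universal $m$-covering if and only if $m\ge n-2$.
\end{enumerate}
Whenever either property fails in rank $n$, it fails for $\Gamma_n$, which is a finite, thick, flag-transitive geometry with a string diagram.
\end{theorem}

\begin{proof}
The positive assertions follow from Proposition \ref{prop:positive}.

If $m\le n-2$, then $\cC_{\langle t\rangle}$ is an $m$-cover of $\cC_A$, so the universal $m$-cover maps to it. By Proposition \ref{prop:obstruction}, the universal $m$-cover is not geometric.

If $m\le n-3$, then $\cC_{\langle z\rangle}$ and $\cC_{\langle zt\rangle}$ are $m$-coverings of $\Gamma_n$ by Proposition \ref{prop:geometric}. A universal $m$-covering would map to both, and hence to their fibre product. Since $A=\langle z\rangle\times\langle zt\rangle$, this fibre product is $\cC_{\{1\}}$, which maps to $\cC_{\langle t\rangle}$. This contradicts Proposition \ref{prop:obstruction}.
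\end{proof}

\section{Counterexamples of Coxeter type}\label{sec:coxeter}

Let $n\ge4$ and $T=\{3,\dots,n\}$. Let $M_n$ be the Coxeter matrix with
\[
m_{12}=3,\qquad m_{23}=4,\qquad m_{ij}=3\ \text{ for distinct } i,j\in T,
\]
and $m_{ij}=2$ for the other pairs of distinct types. Its diagram is connected, and $M_4=F_4$. We first record the required relation in a finite configuration, and then complete this configuration freely to a geometry of type $M_n$.

\subsection{Frames and their completions}
Let $\PP$ be the projective plane over $\mathbb Q$. Its points will be called \emph{points}, and its lines will be called \emph{labels}.

Let $\Delta$ be a graph with types in $T$. Its vertices of type $3$ are \emph{planes}, and its flags of type $T\setminus\{3\}$ are \emph{solids}. Suppose that, for each label $\ell$, a partition of the set of planes is given. A block of this partition, together with $\ell$, is a \emph{line with label $\ell$}. A line is \emph{trivial} if it contains only one plane.

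Define a graph $\Gamma(\Delta)$ with types in $I$ by adding to $\Delta$ the points, with type $1$, and the lines, with type $2$. A point is incident with every vertex of $\Delta$, and with every line whose label contains it. A line is incident with the planes it contains, and with every vertex of $\Delta$ adjacent to one of these planes. For a line $N$, let $\Delta_N$ be the subgraph of $\Delta$ induced on the vertices incident with $N$.

Let $B$ be the incidence graph of planes and lines. For a flag $F$ that contains no plane and no line, let $B(F)$ be the subgraph of $B$ induced on the vertices incident with all of $F$. The links of type $\{2,3\}$ in $\Gamma(\Delta)$ are the graphs $B(p,X)$, where $p$ is a point and $X$ is a solid. The links of type $\{i,j\}\subseteq T$ are the links of rank $2$ of the graphs $\Delta_N$.

We call $\Delta$, with its lines, a \emph{frame} if it is finite, has only finitely many nontrivial lines, and satisfies the following conditions.
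\begin{enumerate}
\item[(F1)] $\Delta$ and all the $\Delta_N$ are geometries with type set $T$.
\item[(F2)] Two distinct lines have at most one plane in common.
\item[(F3)] No link of rank $2$ of any $\Delta_N$ has a $4$-cycle, and no $B(p,X)$ has a cycle of length less than $8$.
\end{enumerate}

We enlarge frames by three kinds of steps. A line keeps its identity when it receives a new plane, and the lines of a new plane that we do not specify are trivial.
\begin{enumerate}
\item[(E1)] Let $j\ge4$, and let $Q,Q'$ be flags of type $T\setminus\{j\}$ in some $\Delta_N$. Suppose that $Q=Q'$, or that they differ in exactly one vertex and no vertex of type $j$ is adjacent to all of $Q\cup Q'$. Add a vertex of type $j$ whose set of neighbours in $\Delta$ is $Q\cup Q'$.
\item[(E2)] Let $X,X'$ be solids of $\Delta_N$. Suppose that $X=X'$, or that they differ in exactly one vertex and no plane of $N$ is incident with both. Add a plane whose set of neighbours in $\Delta$ is $X\cup X'$, and put it in $N$.
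\item[(E3)] Let a plane $\pi$ and a line $N'$ be at distance more than $3$ (possibly infinite) in $B(p,X)$. Choose a trivial line $N$ of $\pi$ whose label contains $p$ and differs from the label of $N'$. Add a plane whose set of neighbours in $\Delta$ is $X$, and put it in $N$ and in $N'$.
\end{enumerate}
The line $N$ in (E3) exists because infinitely many labels contain $p$.

\begin{lemma}\label{lem:steps}
Each of these steps turns a frame into a frame, and does not change the incidences between old vertices of $\Gamma(\Delta)$.
\end{lemma}

\begin{proof}
A new plane is put in an old line only if its solids are already incident with that line. This gives the second assertion.

Each of $\Delta$ and the old $\Delta_N$ either is unchanged or gains one vertex. The link of that vertex is a single flag containing all the other types of $T$, or the union of two such flags that differ in one vertex. Adding a vertex of this kind to a geometry gives a geometry. For a new line $N$, the graph $\Delta_N$ consists of one chamber or of two adjacent chambers. So (F1) holds. Condition (F2) needs checking only in (E3), where $N$ and $N'$ had no common plane before the step.

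In $\Delta_N$, a link of rank $2$ of a flag containing the new vertex has at most three vertices. So a new $4$-cycle in a link of rank $2$ would pass through the new vertex. The opposite vertex of the cycle would then be one whose existence is excluded in (E1) and (E2). In (E3) the new vertex has only one neighbour in such a link.

It remains to consider the graphs $B(p,X)$. Step (E1) does not change the old ones. The new ones have at most two planes, so they are forests by (F2). A trivial line lies on no cycle of $B$, so (E2) creates no cycle. In (E3), a new cycle passes through $N'$, the new plane, $N$ and $\pi$, in this order. The labels of $N$ and $N'$ meet only in $p$, so the cycle lies in the graph $B(p,X)$ of that step. It returns from $\pi$ to $N'$ along an old path, of length at least $5$. Hence it has length at least $8$.
\end{proof}

At each stage only countably many steps are available. Starting from any frame, we can therefore perform a sequence of steps with the following properties. Every step (E1) with $Q=Q'$, and every step (E2) with $X=X'$, that becomes available is later performed at least twice. For every other choice of $(Q,Q')$, $(N,X,X')$ or $(p,X,\pi,N')$ that becomes available, either the step is later performed or its hypothesis ceases to hold. If $\Delta_\infty$ is the union of the resulting frames, we call $\Gamma(\Delta_\infty)$ a \emph{completion} of the initial frame.

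\begin{proposition}\label{prop:completion}
A completion of a frame is a thick geometry of type $M_n$.
\end{proposition}

\begin{proof}
Conditions (F1)--(F3) pass to the union. By (F1), every flag lies in a chamber. The links of types $\{1\}$ and $\{2\}$ are infinite, and the steps with $Q=Q'$ or $X=X'$ give at least three vertices in the other links of rank $1$.

The links of type $\{1,2\}$ are copies of the incidence graph of $\PP$. Those of type $\{1,j\}$ with $j\ge3$, or $\{2,j\}$ with $j\ge4$, are complete bipartite. In a link of type $\{i,j\}\subseteq T$, two vertices of the same type have a common neighbour by (E1) and (E2), and it is unique by (F3). So this link is a projective plane. In $B(p,X)$ every plane is within distance $3$ of every line by (E3), and the girth is at least $8$. So this link is a generalized quadrangle.

Finally, consider a link of type $J$ with $|J|\ge3$. If $1\in J$, it is connected because its points are incident with all its vertices in $\Delta_\infty$, and each of its lines is incident with one of its points. If $1,2\notin J$, it is a link of some $\Delta_N$. If $1\notin J$ and $2\in J$, its vertices in $\Delta_\infty$ form a link of rank at least $2$ in $\Delta_\infty$, and each of its lines is incident with one of them. In the last two cases it is connected by (F1).
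\end{proof}

\subsection{Homotopies and voltages}
Let $F$ be a subset of a solid. Two walks in $B(F)$ are \emph{$F$-homotopic} if one can be turned into the other by inserting and deleting closed subwalks, each contained in some $B(p,X)$ with $X\supseteq F$. This includes the removal of backtracking. A homotopy in a frame remains one in any completion.

Let $\Gamma$ be a completion. For a chamber $c$, let $p_c$, $N_c$ and $\pi_c$ be its point, line and plane. The \emph{trace} of a gallery from $c$ to $c'$ is the walk in $B$ from $\pi_c$ to $\pi_{c'}$ that follows $\pi_d,N_d,\pi_{d'}$ for each step $d\sim_3d'$ and ignores the other steps. Let $F$ be a flag with no plane and no line, of cotype $J$. If $c,c'\supseteq F$, then every walk from $\pi_c$ to $\pi_{c'}$ in $B(F)$ is the trace of a $J$-gallery from $c$ to $c'$. This is because the chambers containing $F$ and a given plane form a $(J\setminus\{3\})$-residue.

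\begin{lemma}\label{lem:homotopy}
Let $j\ge4$, and let $F$ be a flag of $\Gamma$ of cotype $J=\{1,2,3,j\}$. Let $\gamma$ and $\gamma'$ be $J$-galleries from $c\supseteq F$ to $c'$ whose traces are $F$-homotopic. Then, in every $2$-cover $\varphi\colon\cE\to\cC(\Gamma)$, lifts of $\gamma$ and $\gamma'$ with the same first chamber have the same last chamber.
\end{lemma}

\begin{proof}
We first show that $\varphi$ is injective on the residues of types $\{1,2,j\}$ and $\{1,3,j\}$. Each of these sets has the form $K\cup\{k\}$, with $|K|=2$ and $m_{ik}=2$ for $i\in K$. So any two chambers $d,d'$ of such a residue of $\cE$ satisfy $d\sim_Kd''\sim_kd'$ for some $d''$. If $\varphi(d)=\varphi(d')$, then $\varphi(d'')=\varphi(d)$ by (G1), and hence $d=d''=d'$.

Let $R$ be the $J$-residue of $c$. The planes, lines and edges of $B(F)$ correspond to the residues in $R$ of types $\{1,2,j\}$, $\{1,3,j\}$ and $\{1,j\}$, respectively. Form a graph $\widetilde B$ in the same way from the residues in $\varphi^{-1}(R)$. By the first paragraph, $\widetilde B\to B(F)$ is a covering of graphs. The lift of a $J$-gallery ends in the $\{1,2,j\}$-residue at which the corresponding lift of its trace ends.

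A closed walk in $B(p,X)$ with $X\supseteq F$ is, up to the choice of its initial vertex, the trace of a closed $\{2,3\}$-gallery. So all its lifts are closed. It follows that the lifts of $\gamma$ and $\gamma'$ end in the same $\{1,2,j\}$-residue. Both ends lie over $c'$, so they are equal.
\end{proof}

A \emph{triangle} in a solid $X$ is a $6$-cycle of $B(X)$. By (F3), the labels of its three lines are not concurrent. The next lemma is the source of all the relations that we need.

\begin{lemma}\label{lem:kill}
Consider a triangle in a solid $X$ of a frame. Let $N$ be one of its lines, let $\ell$ be the label of $N$, and let $p$ be the common point of the other two labels. By adding seven planes, each with $X$ as its set of neighbours in $\Delta$, we can obtain a frame in which the triangle is $X$-homotopic to a constant walk. Each nontrivial line that was not a nontrivial line before has label $\ell$, or one of two labels through $p$. These two labels can be chosen to miss any given point other than $p$.
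\end{lemma}

\begin{proof}
Let $s_0$ and $s_4$ be the planes of the triangle that lie in $N$. Choose distinct labels $a,b$ through $p$ that miss the given point and are not labels of nontrivial lines. Add planes $s_1,s_2,s_3$ and $t_0,t_1,t_2,t_3$, and write $t_4=t_0$. Put $t_0$ in $N$. Form the lines $\{s_k,t_k\}$ with label $\ell$ for $k=1,2,3$. Form also the lines $\{s_k,s_{k+1}\}$ and $\{t_k,t_{k+1}\}$, with label $a$ for $k=0,2$ and label $b$ for $k=1,3$. (This configuration is a cube in which one vertex has been split into $s_0$ and $s_4$.)

Condition (F2) is clear. Condition (F1) and the first half of (F3) hold as in Lemma \ref{lem:steps}, since each new plane lies on the single solid $X$. Apart from trivial lines, the graph $B(p',X)$ changes as follows.
\begin{itemize}
\item If $p'=p$, it gains a path of length $8$ from $s_0$ to $s_4$, and a separate $8$-cycle.
\item If $p'=a\cap\ell$, it gains a path of length $7$ from $s_0$ to $N$, and a separate $8$-cycle.
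\item If $p'=b\cap\ell$, it gains a path of length $7$ from $s_4$ to $N$, and a separate $8$-cycle.
\item For any other $p'$, it gains no cycle.
\end{itemize}
So (F3) holds.

We now write walks by listing their planes. For $0\le k\le3$, the closed walk $s_k,s_{k+1},t_{k+1},t_k,s_k$ uses only two labels, and hence lies in some $B(p',X)$. Therefore $s_0,s_1,s_2,s_3,s_4$ is $X$-homotopic to $s_0,t_0,t_1,t_2,t_3,t_4,s_4$. The closed subwalk from $t_0$ to $t_4$ lies in $B(p,X)$. After deleting it, we are left with a walk homotopic to the walk from $s_0$ to $s_4$ through $N$. On the other hand, $s_0,\dots,s_4$ and the rest of the triangle are walks in $B(p,X)$ with the same ends, so they are homotopic too.
\end{proof}

We refer to this operation as \emph{filling} the triangle along $N$.

Let $V$ be an abelian group. A \emph{voltage assignment} gives each edge $\pi N$ of $B$ a value $f(\pi,N)\in V$. The \emph{voltage} of a walk is obtained by adding $f(\pi,N)$ for each step from $\pi$ to $N$, and subtracting it for each step from $N$ to $\pi$. The voltage of a gallery is that of its trace. Let $\cD(f)$ be the chamber system on $\cC(\Gamma)\times V$ in which $(c,x)\sim_i(c',x')$ if and only if $c\sim_ic'$ and
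\[
x=x'\quad\text{for } i\ne3,\qquad\qquad x+f(\pi_c,N_c)=x'+f(\pi_{c'},N_{c'})\quad\text{for } i=3.
\]
Along the lift of a gallery, the second coordinate changes by the voltage of that gallery.

A closed $J$-gallery has voltage zero if $3\notin J$ or $2\notin J$, since its trace then contains at most one line. Suppose that $V=\ZZ_2$. It follows that $\cD(f)$ is a $2$-cover of $\cC(\Gamma)$ provided that some closed walk in $B$ has nonzero voltage, and all closed walks in all the $B(p,X)$ have voltage zero. We call $f$ \emph{balanced} if it has the latter property.

\subsection{A geometry of type $F_4$}
Let $n=4$, so that solids are single vertices. Choose a point $p$, distinct labels $\ell_1,\ell_2,\ell_3$ through $p$, and a label $\ell_0$ missing $p$. Take six planes $\pi_{ij}=\pi_{ji}$, for distinct $i,j\in\{0,1,2,3\}$. The nontrivial lines are
\[
N_i=\{\pi_{ij}\mid j\ne i\},\quad\text{with label }\ell_i\qquad(0\le i\le3).
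\]
For $1\le i<j\le3$, take a solid $X_{ij}$ adjacent to $\pi_{0i}$, $\pi_{0j}$ and $\pi_{ij}$.

The resulting graph $\Delta$ is connected. The graph $\Delta_{N_0}$ is a hexagon, and the other $\Delta_N$ are paths. The only cycle of $B(X_{ij})$ is the one through $N_0,N_i,N_j$, whose labels are not concurrent. So we have a frame. Fill the triangles in $X_{13}$ and $X_{23}$, and let $\Sigma_4$ be a completion of the result.

\begin{theorem}\label{thm:F4}
The geometry $\Sigma_4$ is thick and of type $F_4$, and the universal $2$-cover of $\cC(\Sigma_4)$ is not geometric.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prop:completion}.

On the filled frame, define $f$ with values in $\ZZ_2$ by $f(\pi_{12},N_1)=1$ and $f=0$ elsewhere. It is balanced, because $\pi_{12}$ lies only on $X_{12}$ and the graphs $B(p',X_{12})$ are forests. We extend $f$ along the steps of the completion. By the proof of Lemma \ref{lem:steps}, only (E3) creates cycles in the links of type $\{2,3\}$. It does so in at most one link, by adding a path of length $2$ from $N$ to $N'$. If these lines were already joined in that link, then all the old paths between them have the same voltage, and we give the new path this voltage. All other new edges get voltage zero. We obtain a balanced assignment $f$ on $\Sigma_4$.

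Consider the closed walks
\[
w=\pi_{12}N_1\pi_{01}N_0\pi_{02}N_2\pi_{12}\qquad\text{and}\qquad
w'=\pi_{12}N_1\pi_{13}N_3\pi_{23}N_2\pi_{12}.
\]
The walk $w$ has voltage $1$, so $\cD(f)$ is a $2$-cover. The two filled triangles allow us to replace $N_1\pi_{01}N_0$ by $N_1\pi_{13}N_3\pi_{03}N_0$, and $N_0\pi_{02}N_2$ by $N_0\pi_{03}N_3\pi_{23}N_2$. Hence $w$ and $w'$ are $\emptyset$-homotopic.

Let $c=\{p,N_1,\pi_{12},X_{12}\}$. Since $w$ lies in $B(X_{12})$, it is the trace of a closed $\{1,2,3\}$-gallery at $c$. Since $w'$ lies in $B(p)$, it is the trace of a closed $\{2,3,4\}$-gallery at $c$. Lift both galleries to the universal $2$-cover, starting at a chamber $d$. By Lemma \ref{lem:homotopy} the lifts end at the same chamber $d'$, so $d\sim_{\bar4}d'$ and $d\sim_{\bar1}d'$. Mapping to $\cD(f)$ shows that $d\ne d'$. As both chambers lie over $c$, they are not in the same $\{2,3\}$-residue. Thus (G1) fails.
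\end{proof}

\subsection{Higher ranks}
We describe the frame for $n=5$. For $n>5$ we add a flag of type $\{6,\dots,n\}$, join it to all other vertices of $\Delta$, and include it in every solid. This preserves (F1)--(F3), and the rest of the argument is the same.

Take a hexagon $u_0,u_1,\dots,u_5,u_6=u_0$, where $u_i$ has type $4$ for even $i$ and type $5$ for odd $i$. For $1\le i\le4$, join $u_{i+1}$ to two new vertices $y_i,z_i$ of the same type as $u_i$. The solids are
\[
X_i=\{u_i,u_{i+1}\}\quad(0\le i\le5),\qquad Y_i=\{u_{i+1},y_i\},\quad Z_i=\{u_{i+1},z_i\}\quad(1\le i\le4).
\]
The planes are listed below, each with the solids whose vertices are its neighbours. Here and in what follows, symbols with an index out of range are to be omitted.
\[
\begin{array}{ll}
\pi_0: & X_0,\dots,X_5;\\
\alpha_i\ (1\le i\le5): & X_i,\ Y_{i-1},\ Y_i;\\
\beta_i\ (1\le i\le5): & X_i,\ Z_{i-1},\ Z_i;\\
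\sigma_i\ (1\le i\le4): & Y_i,\ Z_i.
\end{array}
\]
The nontrivial lines are
\[
L=\{\pi_0,\alpha_1,\dots,\alpha_5\},\qquad L'=\{\pi_0,\beta_1,\dots,\beta_5\},\qquad
N_i=\{\alpha_i,\beta_i,\sigma_{i-1},\sigma_i\}\quad(1\le i\le5).
\]
We give them seven distinct labels, no three of them concurrent. Let $p_0$ be the common point of the labels of $L$ and $L'$.

\begin{lemma}
These data form a frame.
\end{lemma}

\begin{proof}
Condition (F2) is clear. The solids of $\Delta_L$ are the $X_i$ and $Y_i$, those of $\Delta_{L'}$ are the $X_i$ and $Z_i$, and those of $\Delta_{N_i}$ are $X_i,Y_{i-1},Y_i,Z_{i-1},Z_i$. Each of them is incident with a plane of the line in question. For a trivial line $N$, the graph $\Delta_N$ is the cone over the link of its plane. All these graphs, and $\Delta$ itself, are connected and have every flag in a chamber.

The link of a plane is a hexagon or a path. For $1\le i\le4$, the link of $u_{i+1}$ in $\Delta$ is the complete graph on $u_i,u_{i+2},y_i,z_i$, with its six edges subdivided by $\pi_0,\alpha_i,\alpha_{i+1},\beta_i,\beta_{i+1},\sigma_i$. Its links in $\Delta_L$, $\Delta_{L'}$, $\Delta_{N_i}$ and $\Delta_{N_{i+1}}$ are the four hexagons of this graph. All remaining links of vertices, in $\Delta$ and in the $\Delta_N$, are trees. This gives (F1) and the first half of (F3).

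The only plane on $X_0$ is $\pi_0$. Every other solid $X$ has three planes, and the only cycle of $B(X)$ has three non-concurrent labels. So each $B(p,X)$ is a forest.
\end{proof}

The triangle in $Y_i$ has lines $L,N_i,N_{i+1}$, and the triangle in $Z_i$ has lines $L',N_i,N_{i+1}$. For $1\le i\le4$, fill both along $N_i$, using new labels that miss $p_0$. Let $\Sigma_n$ be a completion of the filled frame. For $1\le i\le5$ consider the closed walk
\[
w_i=\pi_0L\alpha_iN_i\beta_iL'\pi_0
\]
in $B(X_i)$. The filled triangles allow us to replace $L\alpha_iN_i$ by $L\alpha_{i+1}N_{i+1}\sigma_iN_i$, and $N_i\beta_iL'$ by $N_i\sigma_iN_{i+1}\beta_{i+1}L'$. Therefore
\begin{equation}\label{eq:transport}
w_i\text{ and }w_{i+1}\text{ are }(X_i\cap X_{i+1})\text{-homotopic}\qquad(1\le i\le4).
\end{equation}

Let $V=\ZZ_2^2$, and let $V_0$ be the subgroup generated by $(1,1)$.

\begin{lemma}\label{lem:voltage}
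There is a voltage assignment $f$ on $\Sigma_n$, with values in $V$, such that:
\begin{enumerate}
\item $w_1$ has voltage $(1,0)$;
\item for every point $p$, all closed walks in $B(p)$ have voltage zero;
\item all closed walks in $B(X_0)$ have voltage in $V_0$;
\item for every solid $X$, some closed walk in $B(X)$ has voltage $(1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Together with $f$ we construct, for each plane $\pi$, a function $h_\pi$ from the points to $V$. We maintain the following two conditions.
\begin{enumerate}
\item[(H1)] For each line $N$ and each point $p$ of its label, $h_\pi(p)+f(\pi,N)$ is the same for all $\pi\in N$.
\item[(H2)] If $\pi$ is incident with $X_0$, then $h_\pi$ takes its values in $V_0$.
\end{enumerate}

On the filled frame put $f(\pi_0,L)=(1,0)$, and $f=0$ elsewhere. This gives (1). The edge $\pi_0L$ lies on no cycle of any $B(p)$. Indeed, such a cycle would contain $L$ and $L'$, which forces $p=p_0$. But these are the only nontrivial lines in $B(p_0)$, and they have just one common plane. So all closed walks in $B(p)$ have voltage zero. In each component of $B(p)$ choose a base plane, taking $\pi_0$ in its own component, and let $h_\pi(p)$ be the voltage of a walk in $B(p)$ from the base plane to $\pi$. Then (H1) holds. So does (H2), since $h_{\pi_0}=0$ and no other plane lies on $X_0$.

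Now follow the steps of the completion. Step (E1) does not change $B$, nor the set of planes on $X_0$. In the other steps, let $\rho$ be the new plane, and put $f=0$ on the edges from $\rho$ to its trivial lines.

In (E2), name the solids so that $X=X_0$ if $X_0$ is one of them, and choose a plane $\pi\in N$ on $X$. Put $f(\rho,N)=f(\pi,N)$. Let $h_\rho$ equal $h_\pi$ on the label of $N$, and $h_\pi+(1,1)$ elsewhere.

In (E3), choose a plane $\pi'\in N'$ on $X$, and let $\kappa=h_\pi(p)-h_{\pi'}(p)$. Put $f(\rho,N)=f(\pi,N)$ and $f(\rho,N')=f(\pi',N')-\kappa$. Let $h_\rho$ equal $h_{\pi'}+\kappa$ on the label of $N'$, and $h_\pi$ elsewhere. Then $h_\rho=h_\pi$ on the whole label of $N$, including $p$.

Both rules preserve (H1) and (H2). By (H1), a walk $\pi N\pi'$ has voltage $h_{\pi'}(p)-h_\pi(p)$, for any point $p$ of the label of $N$. This gives (2), and with (H2) it gives (3).

For each solid $X$, a step (E2) with $X'=X$ is performed at some stage. Let $N,\pi,\rho$ be as in that step, and let $p$ be a point outside the label of $N$. In $\Sigma_n$ there is a walk from $\pi$ to $\rho$ in $B(p,X)$, and it has voltage $h_\rho(p)-h_\pi(p)=(1,1)$. The walk $\rho N\pi$ has voltage zero. This gives (4).
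\end{proof}

\begin{theorem}\label{thm:cox}
For every $n\ge5$, the geometry $\Sigma_n$ is thick and of Coxeter type $M_n$, and it has no universal $2$-covering. In particular, the universal $2$-cover of $\cC(\Sigma_n)$ is not geometric.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prop:completion}. Let $f_1,f_2$ be the two coordinates of the assignment $f$ of Lemma \ref{lem:voltage}.

A closed $J$-gallery has voltage zero if $J$ misses $2$ or $3$. By part (2) of that lemma, the same holds if $J$ misses $1$. By part (4), and since each $B(X)$ is connected, there is a closed $\{1,2,3\}$-gallery of voltage $(1,1)$ at every chamber. Hence $\cD(f_1)$ and $\cD(f_2)$ are $2$-covers, and in each of them a $J$-residue is $\ZZ_2$-invariant if and only if $\{1,2,3\}\subseteq J$. By Corollary \ref{cor:prime}, both are geometric.

Suppose that $\cE$ is a geometric $2$-cover with morphisms to both $\cD(f_1)$ and $\cD(f_2)$. Then two galleries in $\cE$ with the same ends project to galleries with the same voltage in $V$.

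The chambers $c_i=\{p_0,L,\pi_0\}\cup X_i$ $(0\le i\le5)$ form a closed $\{4,5\}$-gallery. Lift it to a closed gallery through chambers $d_0,\dots,d_5$ of $\cE$. For $1\le i\le5$, choose a closed $\{1,2,3\}$-gallery at $c_i$ with trace $w_i$, and let $d_i'$ be the end of its lift from $d_i$. By \eqref{eq:transport} and Lemma \ref{lem:homotopy}, for $1\le i\le4$ the chambers $d_i'$ and $d_{i+1}'$ are adjacent in the same way as $c_i$ and $c_{i+1}$. So $d_1',\dots,d_5'$ lie in one $\{4,5\}$-residue, which maps isomorphically onto that of $c_0$. Let $d_0'$ be its chamber over $c_0$. Then
\[
d_0\sim_4d_1\sim_{\{1,2,3\}}d_1'\sim_4d_0'\qquad\text{and}\qquad
d_0\sim_5d_5\sim_{\{1,2,3\}}d_5'\sim_5d_0'.
\]
By (G1), some $\{1,2,3\}$-gallery joins $d_0$ to $d_0'$. The trace of its projection is a closed walk in $B(X_0)$, so its voltage lies in $V_0$. But the first of the two displayed routes from $d_0$ to $d_0'$ projects to a gallery with trace $w_1$, whose voltage is $(1,0)\notin V_0$. This contradiction shows that no $2$-covering of $\Sigma_n$ maps to both $\cD(f_1)$ and $\cD(f_2)$.
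\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In ranks $n\ge5$ the proofs give more than the absence of a universal object. Each of $\Gamma_n$ and $\Sigma_n$ has two $2$-coverings of prime degree such that no $2$-covering maps to both. The obstruction is thus already present among coverings of finite degree. In rank $4$ the situation is different: $\Gamma_4$ and $\Sigma_4$ have universal $2$-coverings by Proposition \ref{prop:positive}, but the chamber systems of these coverings still have proper $2$-covers.

By the theorem of Tits, each $\Sigma_n$ must have a link of type $C_3$ that is not $2$-covered by a building. Such links are produced by Lemma \ref{lem:kill}, since a polar space of rank $3$ has no three planes that meet pairwise in three different lines.

The geometries $\Gamma_n$ are finite and flag-transitive, whereas the geometries $\Sigma_n$ are of Coxeter type but infinite, and their construction gives no control over automorphisms. We do not know whether a thick counterexample of Coxeter type can be finite, or flag-transitive.

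\end{document}
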